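# Range Trees Are Optimal for Semigroup Orthogonal Range Searching in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the trade-off between the storage $S$ and the query bound $Q$ of semigroup orthogonal range searching on $n$ points in $\mathbb R^d$. Range trees achieve $SQ=O(n\log^{2d-2}n)$ for $S\le n$. The best previous lower bound, due to Afshani (2019), is $SQ=\Omega(n(\log n\log\log n)^{d-1})$. He asked whether it can be improved for semigroups that are not idempotent.

We have two results. The first closes the gap for linear and sublinear storage. Every data structure that works for general semigroups, or just for the nonnegative integers under addition, satisfies $SQ=\Omega(n\log^{2d-2}n)$ whenever $n^{\Omega(1)}\le S=O(n)$. This holds for the point sets and the $(2d-1)$-sided queries of Afshani's theorem. The second result also covers idempotent semigroups: for $2d$-sided queries, Afshani's bound can be raised by a factor of $\log\log\log n$.

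## 1 Introduction

In semigroup orthogonal range searching, we preprocess $n$ points of $\mathbb R^d$ that carry weights from a commutative semigroup. A query is an axis-parallel box, and the total weight inside it must be computed by additions alone. Since subtraction is not needed, one data structure can serve for sums, maxima and many other aggregates.

Throughout, $d\ge2$ is a constant and all data structures are static. As in [1], the *storage* $S$ counts the precomputed sums other than the input weights. The *query bound* $Q$ is the largest number of sums and input weights that have to be combined to answer a query.

### 1.1 The Previous Results

The one-dimensional problem was settled by Yao [16]; see also [2]. With linear storage, its query bound grows like the inverse Ackermann function. In higher dimensions, range trees [6] give $SQ=O(n\log^{2d-2}n)$ for $S\le n$.

Chazelle [7] proved that $Q=\Omega\big((\log n/\log(2+2S/n))^{d-1}\big)$, even for dominance queries. This is tight once $S/n$ is a large enough power of $\log n$. For small storage, Afshani [1] proved that
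$$SQ=\Omega\big(n(\log n\log\log n)^{d-1}\big)\tag{1}$$
for $(2d-1)$-sided queries on any well-distributed point set. Since $Q\le n$, such a bound presumes that $S$ is not very small; we will make the dependence on $S$ explicit. To our knowledge, (1) has not been improved. For linear storage in the plane, it leaves $Q$ between $\log n\log\log n$ and $\log^2n$.

**Idempotence.** Both lower bounds allow a point to be counted several times, which is harmless if $x+x=x$ for all weights $x$. Afshani showed that under this assumption (1) is tight for his point sets and queries when the storage is linear. He therefore asked for a better bound when double counting is forbidden [1, Section 5]. This distinction has been studied before for approximate range searching [3] and for halfspace queries [4].

### 1.2 Our Results

Call a data structure *disjoint* if the sums that it combines for a query never overlap. Every data structure for general semigroups is disjoint. Theorem 1 shows that, for $(2d-1)$-sided queries on any well-distributed point set, a disjoint data structure has
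$$Q=\Omega\Big(\frac nS\log^{2d-2}S\Big)\ \text{ for }2\le S\le n,\qquad Q=\Omega\Big(\frac{\log^{2d-2}n}{f^2}\Big)\ \text{ for }S=fn,\ f\ge1 .$$
Range trees match the first bound in its whole range (Theorem 3). The second bound is tight for every constant $f$. It exceeds both earlier lower bounds for all $f\le\log^{(d-1)/2}n$, but we do not prove it tight for unbounded $f$.

Theorem 2 does not assume disjointness. For $2d$-sided queries and $n^{\Omega(1)}\le S\le n\sqrt{\log n}$, it gives
$$SQ=\Omega\big(n(\log n\log\log n)^{d-1}\log\log\log n\big).$$
For larger storage, Chazelle's bound is already stronger than this.

By Afshani's upper bound, Theorem 1 fails without disjointness, and Theorem 2 fails for $(2d-1)$-sided queries.

**Challenges.** The earlier proofs bound how many points a sum can cover, so they cannot detect disjointness. We view a query as a vector instead. It equals a vector in the span of the stored sums plus a 0/1 vector with at most $Q$ ones. It is thus enough to show that queries are far from every low-dimensional subspace. This says nothing when $S\ge n$, because the sums may then span everything. We handle that case by finding a small box in which points greatly outnumber the usable sums.

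The analytic tools are classical. Haar functions were used for boxes by Roth [15], and for off-line range searching by Chazelle [8]. The trace estimate is in the style of Chazelle and Lvov [9]. Euclidean distance to low rank underlies Lokam's bounds on rigidity with bounded changes [12]. The continuous analogue of our main lemma is the known rate of approximation of the Brownian sheet [14]. Related methods bound the product of update and query times of dynamic data structures [11, 13], but they do not bound the number of stored sums. The proof of Theorem 2 builds on Afshani's harmonically weighted subproblems.

**Implications.** With $O(n)$ storage, the optimal query bound for general semigroups is $\Theta(\log^{2d-2}n)$. Together with the data structure of [1], this shows that idempotence saves a factor of $(\log n/\log\log n)^{d-1}$ on well-distributed inputs with $(2d-1)$-sided queries.

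## 2 Preliminaries

**The model of computation.** We use the model of [1, 7]. A data structure for a point set $P$ is a family of subsets of $P$, called *sums*. All singletons are available for free, and the storage is the number of sums with at least two points. A query range is answered by listing sums whose union is the set of points in the range. The query bound is the largest number of sums needed for a query.

The data structure is *disjoint* if the listed sums must be pairwise disjoint. The choice of sums does not depend on the weights, so correctness over $(\mathbb Z_{\ge0},+)$ forces disjointness. To see this, give weight 1 to one point and weight 0 to the others.

**Definitions and notations.** Logarithms are binary. A *$2d$-sided* query is an arbitrary axis-parallel box. A *$(2d-1)$-sided* query has the form $[a_1,b_1]\times\dots\times[a_{d-1},b_{d-1}]\times(-\infty,b_d]$. We write $p\le q$ if $p_k\le q_k$ for all $k$. The *dominance* query with corner $q$ asks for the points $p\le q$.

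**Definition 1.** Fix $0<\varepsilon\le1$. A set $P\subset[0,1)^d$ of $n$ points is *well-distributed* if $\prod_{k=1}^d|p_k-p'_k|\ge\varepsilon/n$ for all distinct $p,p'\in P$.

Constants in asymptotic notation depend only on $d$ and $\varepsilon$.

**Lemma 1.** *If $P$ is well-distributed, then a box of volume $v$ contains at most $1+nv/\varepsilon$ points of $P$.*

*Proof.* Sort the points of the box by their first coordinate. Consecutive points span boxes with disjoint interiors, each of volume at least $\varepsilon/n$. ∎

Up to scaling and the value of $\varepsilon$, Definition 1 is therefore the notion used in [1]. Such sets exist for every $n$, by the following standard construction. Embed the ring of integers of a totally real number field of degree $d$ as a lattice $\Lambda\subset\mathbb R^d$. The product of the coordinates of a nonzero vector of $\Lambda$ is a nonzero integer. For a small enough $\varepsilon=\varepsilon(d)$, the lattice $(\varepsilon/n)^{1/d}\Lambda$ has at least $n$ points in $[0,1)^d$, and any $n$ of them will do.

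## 3 The Lower Bound

Our main theorem is the following.

**Theorem 1.** *Let $P$ be a well-distributed set of $n$ points in $\mathbb R^d$. Suppose that a disjoint data structure with storage at most $S$ answers all $(2d-1)$-sided queries on $P$ with query bound $Q$.*

*(i) If $2\le S\le n$, then $SQ=\Omega(n\log^{2d-2}S)$.*

*(ii) If $S=fn$ with $f\ge1$, then $Q=\Omega(f^{-2}\log^{2d-2}n)$.*

### 3.1 Definitions and Set up

**Dyadic boxes.** A *dyadic interval* is an interval $[t2^{-i},(t+1)2^{-i})\subseteq[0,1)$ with integers $t,i\ge0$. A *dyadic box* is a product $R=I_1\times\dots\times I_d$ of dyadic intervals. Its *shape* is $(i_1,\dots,i_d)$, where $|I_k|=2^{-i_k}$. The dyadic boxes of one shape partition $[0,1)^d$.

**Haar functions.** Let $H_I$ be $-1$ on the left half of $I$, $+1$ on its right half, and $0$ elsewhere. For $x\in I$, let $\tau_I(x)$ be the distance from $x$ to the nearer endpoint of $I$, divided by $|I|$. For $x\notin I$, let $\tau_I(x)=0$. Then $\int_x^1H_I=|I|\,\tau_I(x)$. For a dyadic box $R$, define
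$$\psi_R(q)=\operatorname{vol}(R)^{-1/2}\prod_kH_{I_k}(q_k),\qquad \tau_R(p)=\prod_k\tau_{I_k}(p_k).$$
The functions $\psi_R$ are orthonormal in $L^2([0,1)^d)$.

**Queries as vectors.** Let $X\subset[0,1)^d$ be finite. Let $\chi_q\in\mathbb R^X$ be the indicator vector of $\{p\in X:p\le q\}$, and let $t_R=(\tau_R(p))_{p\in X}$. The entries of $t_R$ lie in $[0,1]$ and vanish outside $R$. Integrating one coordinate at a time gives
$$\int_{[0,1)^d}\chi_q\,\psi_R(q)\,dq=\operatorname{vol}(R)^{1/2}\,t_R.\tag{2}$$
Distances in $\mathbb R^X$ are Euclidean. The next observation is the only place where we use disjointness.

**Observation 1.** *Let $V$ be a subspace of $\mathbb R^X$. Let $s_1,\dots,s_k$ be pairwise disjoint sets whose union meets $X$ exactly in $\{p\in X:p\le q\}$. Suppose that for each $i$, either $|s_i\cap X|\le1$ or the indicator vector of $s_i\cap X$ lies in $V$. Then $\operatorname{dist}(\chi_q,V)^2\le k$.*

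*Proof.* The vector $\chi_q$ is the sum of the indicator vectors of the sets $s_i\cap X$. Subtracting those that lie in $V$ leaves a 0/1 vector with at most $k$ ones. ∎

### 3.2 The Main Lemma

**Lemma 2 (The Main Lemma).** *For every $\delta\in(0,1]$ there is a constant $\gamma=\gamma(d,\delta)\in(0,1)$ with the following property. Let $\nu\ge1$, and let $X\subset[0,1)^d$ be a set of at least $\delta\nu$ points such that every box of volume $v$ contains at most $1+\nu v$ of them. If $2\le r\le\gamma\nu$ and $V\subseteq\mathbb R^X$ is a subspace of dimension at most $r$, then*
$$\int_{[0,1)^d}\operatorname{dist}(\chi_q,V)^2\,dq\ \ge\ \gamma\,\frac{\nu\log^{2d-2}r}{r}.$$

Here is the intuition. The dyadic boxes of volume $2^{-m}$ have $K\approx m^{d-1}$ shapes, so there are $K2^m$ of them. Their vectors $t_R$ are close enough to orthogonal that a subspace of much smaller dimension misses a constant fraction of their total squared length. We therefore choose $K2^m$ to be a large constant times $r$. A box then holds about $K\nu/r$ points, and each of the $K$ shapes contributes that much to the squared distance. The total is about $K^2\nu/r$.

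### 3.3 Proof of the Main Lemma

**Parameters.** Put
$$\eta=\frac{\delta}{8d},\qquad A=\frac{\delta\eta^{2d}}2,\qquad c=\frac{A^2}{16\cdot6^d},$$
and note that $c\le\eta$. We will take $\gamma\le c^2/(2d)$.

The dyadic boxes of volume $2^{-m}$ have $K_m=\binom{m+d-1}{d-1}$ shapes, and their number is $N_m=K_m2^m$. We have $N_0=1$ and $N_m\le2dN_{m-1}$. Let $m$ be the least integer with $cN_m\ge r$, so that $m\ge1$. Write $K=K_m$, $N=N_m$ and $T=\nu2^{-m}$. Then
$$r\le cN<2dr.\tag{3}$$
Hence $N<2d\gamma\nu/c\le c\nu$, and $T=\nu K/N\ge K/c$. In particular, $T\ge K\ge1$ and $\eta T\ge1$. Moreover, $r\le N\le(2d)^m$, which gives $K=\Omega(\log^{d-1}r)$.

Below, $R$ and $R'$ range over the dyadic boxes of volume $2^{-m}$. Define the matrix $G=\sum_Rt_Rt_R^{\mathsf T}$, and let $\|G\|_F$ be its Frobenius norm.

**Lemma 3.** $\operatorname{tr}G\ge ANT$.

*Proof.* Fix a shape. Call $p\in X$ *bad* if the box $R=I_1\times\dots\times I_d$ of this shape that contains $p$ has $\tau_{I_k}(p_k)<\eta$ for some $k$. The bad points of $R$ lie in $2d$ slabs of volume $\eta2^{-m}$. Each slab contains at most $1+\eta T\le2\eta T$ points. So there are at most $2^m\cdot4d\eta T=\delta\nu/2$ bad points in total.

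At least $\delta\nu/2$ points are not bad, and each of them has $\tau_R(p)\ge\eta^d$ for its box $R$. The shape thus contributes at least $A\nu$ to $\operatorname{tr}G=\sum_R\|t_R\|^2$. Summing over the shapes gives $AK\nu=ANT$. ∎

**Lemma 4.** $\|G\|_F^2\le4\cdot6^dNT^2$.

*Proof.* We have
$$\|G\|_F^2=\sum_{R,R'}\langle t_R,t_{R'}\rangle^2\le\sum_{R,R'}|X\cap R\cap R'|^2 .$$
Fix a box $R$ of shape $i$, and fix a shape $i'$. The boxes of shape $i'$ cut $R$ into boxes of volume $2^{-m-\|i-i'\|_1/2}$. Since $|X\cap R|\le1+T\le2T$,
$$\sum_{R'\text{ of shape }i'}|X\cap R\cap R'|^2\le2T\big(1+T2^{-\|i-i'\|_1/2}\big).$$
Now $\sum_{z\in\mathbb Z}2^{-|z|/2}<6$. The sum over all $K$ shapes $i'$ is therefore at most $2T(K+6^dT)\le4\cdot6^dT^2$. There are $N$ choices of $R$. ∎

We can now finish the proof of Lemma 2. Let $\Pi$ be the orthogonal projection onto $V$. Apply Bessel's inequality to each coordinate of the function $q\mapsto\chi_q-\Pi\chi_q$. By (2),
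$$\int\operatorname{dist}(\chi_q,V)^2dq\ \ge\ 2^{-m}\sum_R\|t_R-\Pi t_R\|^2=2^{-m}\big(\operatorname{tr}G-\operatorname{tr}(\Pi G)\big).$$
By the Cauchy–Schwarz inequality, (3) and Lemma 4,
$$\operatorname{tr}(\Pi G)\le\|\Pi\|_F\|G\|_F\le\sqrt{cN}\cdot\sqrt{4\cdot6^dNT^2}=\tfrac A2NT .$$
By Lemma 3 and (3), the integral is at least
$$2^{-m}\cdot\frac A2NT=\frac A2\cdot\frac{\nu K^2}{N}\ge\frac{Ac}{4d}\cdot\frac{\nu K^2}r .$$
Since $K=\Omega(\log^{d-1}r)$, the lemma holds for a small enough $\gamma$. ∎

### 3.4 The Lower Bound Proof

**Small storage.** Suppose that $2\le S\le\gamma(d,\varepsilon)n$. Take $X=P$, $\nu=n/\varepsilon$, $\delta=\varepsilon$ and $r=S$. Let $V$ be spanned by the indicator vectors of the non-singleton sums. On $P$, a dominance query is a $(2d-1)$-sided query whose left ends are $0$. So Observation 1 gives $\operatorname{dist}(\chi_q,V)^2\le Q$ for every $q$. Lemmas 1 and 2 now give $SQ=\Omega(n\log^{2d-2}S)$.

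In the remaining range $\gamma(d,\varepsilon)n<S\le n$, part (i) follows from part (ii) with $f=1$. It remains to prove (ii).

**Cells.** Let $\gamma=\gamma(d,\varepsilon/2)$ and $h=\lfloor\log n\rfloor$, and put
$$D=\Big\lfloor\frac h{2d}\Big(\frac\gamma{4f}\Big)^{1/(d-1)}\Big\rfloor,\qquad \nu=\frac{n2^{D-h}}\varepsilon .$$
Then $2^D\le\nu<2^{D+1}/\varepsilon$. If $D$ is below a constant, then $f^{-2}h^{2d-2}=O(1)$ and (ii) is trivial. We may therefore assume that
$$\nu<2^{2D}\qquad\text{and}\qquad\gamma\nu\ge2^{D/2}\ge2.\tag{4}$$

Call a shape $(\ell_1,\dots,\ell_d)$ *selected* if $\ell_1,\dots,\ell_{d-1}$ are multiples of $2D$ in $[0,h/d]$ and $\sum_k\ell_k=h-D$. Since $D\le h/d$, every choice of $\ell_1,\dots,\ell_{d-1}$ gives $\ell_d\ge0$. The number $W$ of selected shapes thus satisfies
$$W\ge\Big(\frac h{2dD}\Big)^{d-1}\ge\frac{4f}\gamma .$$

A *cell* is a dyadic box of a selected shape. It has volume $\varepsilon\nu/n$. For a cell $U$, let $U^\downarrow$ be obtained by extending $U$ to $-\infty$ in the last coordinate. We *charge* a sum $s$ to $U$ if $s\subseteq U^\downarrow$ and $|s\cap U|\ge2$.

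**Lemma 5.** *Every sum is charged to at most one cell.*

*Proof.* Suppose that $s$ is charged to cells $U$ and $U'$ of shapes $\ell$ and $\ell'$. Both cells contain the point of $s$ with the largest last coordinate. So if $\ell=\ell'$, then $U=U'$.

Otherwise the shapes differ in some coordinate $k<d$, say $\ell'_k\ge\ell_k+2D$. Take two points of $s\cap U$. They also lie in $U'^{\downarrow}$, so their $k$-th coordinates differ by at most $2^{-2D}2^{-\ell_k}$. By (4), they span a box of volume at most $2^{-2D}\varepsilon\nu/n<\varepsilon/n$. This contradicts Definition 1. ∎

**Choosing a cell.** Call a cell *heavy* if it contains at least $\varepsilon\nu/2$ points of $P$. Each selected shape has $n/(\varepsilon\nu)$ cells, so its heavy cells contain at least $n/2$ points in total. By Lemma 1, a cell contains at most $1+\nu\le2\nu$ points. Hence there are at least $Wn/(4\nu)$ heavy cells over all selected shapes.

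Only the at most $fn$ non-singleton sums can be charged. By Lemma 5, some heavy cell $U=I_1\times\dots\times I_d$ is charged at most $4f\nu/W\le\gamma\nu$ sums.

**The queries.** Let $X=P\cap U$. Let $V\subseteq\mathbb R^X$ be spanned by the indicator vectors of $s\cap U$, where $s$ ranges over the sums charged to $U$. For $q\in U$, consider the query
$$[\min I_1,q_1]\times\dots\times[\min I_{d-1},q_{d-1}]\times(-\infty,q_d].$$
It lies in $U^\downarrow$, and it meets $X$ exactly in $\{p\in X:p\le q\}$. Every sum used to answer it is either charged to $U$ or has at most one point in $X$. Observation 1 gives $\operatorname{dist}(\chi_q,V)^2\le Q$ for every $q\in U$.

Rescale each axis so that $U$ becomes $[0,1)^d$. By Lemma 1 and the heaviness of $U$, the set $X$ satisfies the hypotheses of Lemma 2 with this $\nu$ and with $\delta=\varepsilon/2$. Taking $r=\gamma\nu$ and using (4), we obtain
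$$Q\ge\log^{2d-2}(\gamma\nu)\ge(D/2)^{2d-2}=\Omega\big(f^{-2}\log^{2d-2}n\big).$$
This proves Theorem 1. ∎

## 4 The Lower Bound for Idempotent Semigroups

In this section, the sums that answer a query may overlap.

**Theorem 2.** *There is a constant $S_0$ for which the following holds. Let $P$ be a well-distributed set of $n$ points in $\mathbb R^d$, and let $S_0\le S\le n\sqrt{\log n}$. If a data structure with storage at most $S$ answers all $2d$-sided queries on $P$ with query bound $Q$, then*
$$SQ=\Omega\big(n(\log S\log\log S)^{d-1}\log\log\log S\big).$$

As in [1], we mark points in many small boxes near a corner of a random query, and show that few sums can cover two marked points. The new ingredient is that the volume of the query is also random, on a doubly logarithmic scale. A sum is useful for few of these scales. This lets us mark more points, and it produces one more harmonic series.

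### 4.1 Definitions and Set up

Put
$$h=\log S,\qquad L=\Big\lfloor\frac{\log h}{12}\Big\rfloor,\qquad\sigma=d\log h,\qquad Z=h^{d-1}L^{d-1}\log L .$$
Let $\theta\in(0,1]$ be a constant to be fixed at the end. Hidden constants will not depend on $\theta$. We take $S_0$ large enough, depending on $\theta$, that
$$L\ge2,\qquad\sigma+1\le2^L,\qquad Z\le2^\sigma,\qquad4dh^{1/4}\le h/2,\qquad\theta h^{1/4}\ge1 .$$
We must prove that $Q=\Omega(nZ/S)$.

**The random query.** Make the following choices independently and uniformly:

- an integer $u\in\{2L+1,\dots,3L\}$;
- real numbers $\ell_1,\dots,\ell_{d-1}\in[0,h/(2d)]$;
- a point $b\in[0,2]^d$.

Put $D=4d\cdot2^u$ and $\ell_d=h-D-\sum_{k<d}\ell_k$. Since $2^u\le h^{1/4}$, we have $\ell_d\ge0$. The query is $q=\prod_{k=1}^d[b_k-2^{-\ell_k},b_k]$.

**Subproblems.** Let $J_u$ be the set of integer vectors $j=(j_1,\dots,j_{d-1})$ with
$$2^{u-L}\le j_1<2^u,\qquad2^L\le j_k<2^{2L}\quad(2\le k\le d-1).$$
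All entries of $j$ lie in $[2^L,2^u)$. For $j\in J_u$, define
$$a(j)=u-\lfloor\log j_1\rfloor\in\{1,\dots,L\},\qquad\rho_j=\theta\,\frac L{a(j)}\prod_{k<d}\frac h{j_k},\qquad\lambda_j=\frac{n\rho_j}S .$$
We have $\sqrt h\le\theta h^{3/4}\le\rho_j\le Lh^{d-1}\le2^\sigma$. The assumption on $S$ gives $S/n\le\sqrt h$, so $\lambda_j\ge1$.

The reciprocals of the integers in $[2^t,2^{t+1})$ add up to a number between $1/2$ and $1$. Hence, for every $u$ and every $a\in\{1,\dots,L\}$,
$$\sum_{j\in J_u,\ a(j)=a}\ \prod_{k<d}\frac1{j_k}=\Theta(L^{d-2}),\qquad\text{and so}\qquad\sum_{j\in J_u}\rho_j=\Theta(\theta Z).\tag{5}$$

Define the widths
$$w_{j,k}=2^{-\ell_k-j_k}\quad(k<d),\qquad w_{j,d}=\rho_j\,2^{-\ell_d-D+\sum_{k<d}j_k}.$$
Their product is $\rho_j/S$. Since $\sigma+1+\sum_{k<d}j_k\le d2^u\le D$, we have $2w_{j,k}\le2^{-\ell_k}\le1$ for all $k\le d$. The boxes
$$B_j=\prod_{k=1}^d\big(b_k-2w_{j,k},\ b_k-w_{j,k}\big]\qquad(j\in J_u)$$
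therefore lie inside $q$. They are pairwise disjoint, because $j_k\ne j'_k$ makes their $k$-th sides disjoint.

Let $M=P\cap\bigcup_jB_j$ be the set of *marked* points. Given $u$ and $\ell$, each point of $P$ lies in $B_j$ with probability exactly $2^{-d}\rho_j/S$. By (5), there is a constant $c_1>0$ such that
$$\mathbb E|M|\ge c_1\theta nZ/S.\tag{6}$$

### 4.2 The Gain of a Sum

Define the *gain* $g(s)$ of a sum $s$ to be $|s\cap M|$ if $s\subseteq q$ and $|s\cap M|\ge2$, and $0$ otherwise.

**Lemma 6.** *There is a constant $c_2$ such that $\mathbb E\,g(s)\le c_2\theta^2nZ/S^2$ for every non-singleton sum $s$.*

*Proof.* Let the bounding box of $s$ have upper corner $z$ and side lengths $2^{-e_1},\dots,2^{-e_d}$. These lengths are positive by Definition 1. If $s\subseteq q$ and $s$ meets $B_j$, then $z_k\le b_k<z_k+2w_{j,k}$ for all $k$. So for all $j,j'\in J_u$, possibly equal,
$$\Pr\big[s\subseteq q,\ s\text{ meets }B_j\text{ and }B_{j'}\ \big|\ u,\ell\big]\le\prod_{k=1}^d\min(w_{j,k},w_{j',k}).\tag{7}$$
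For $j=j'$, the right side is $\rho_j/S$.

Call $j$ *wide* if $2^{-e_k}\ge2^{-\sigma}w_{j,k}$ for all $k\le d$, and *narrow* otherwise. This does not depend on $b$. We bound the contributions of wide and narrow indices to $g(s)$ separately.

**Wide indices.** Put $y=h-\sum_ke_k+d\sigma$, which depends only on $s$. Suppose that $j$ is wide and that $e_k\ge\ell_k$ for all $k$. The latter condition is necessary for $s\subseteq q$, and it does not depend on $b$. Then the numbers
$$x_k=\log(1/w_{j,k})+\sigma-e_k\qquad(k\le d)$$
are nonnegative, and their sum is $y-\log\rho_j\le y$. In particular, $y>0$. Also $\sum_k\ell_k=h-D$, so
$$y\le D+d\sigma\le8d\cdot2^u.\tag{8}$$
For $k<d$, we have $x_k=\ell_k+j_k+\sigma-e_k\le j_k+\sigma\le2j_k$. Thus, given $u$ and $j$, the variable $\ell_1$ must lie in a fixed interval of length $\min(2j_1,y)$. Each $\ell_k$ with $2\le k<d$ must lie in a fixed interval of length $2j_k$. Since $j_1\ge2^{u-a(j)}$, this happens with probability
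$$O\Big(\min\big(1,y2^{a(j)-u}\big)\prod_{k<d}\frac{j_k}h\Big).$$

By Lemma 1, $|s\cap B_j|\le1+\lambda_j/\varepsilon=O(\lambda_j)$. Using (7), the expected contribution of the wide indices is at most
$$\frac1L\sum_{u\text{ satisfying (8)}}\ \sum_{j\in J_u}O\Big(\lambda_j\cdot\frac{\rho_j}S\cdot\min\big(1,y2^{a(j)-u}\big)\prod_{k<d}\frac{j_k}h\Big).$$
Substituting the values of $\lambda_j$ and $\rho_j$ and applying (5) turns this into
$$O\Big(\frac{\theta^2n\,h^{d-1}L^{d-1}}{S^2}\Big)\sum_{a=1}^L\frac1{a^2}\sum_{u\text{ satisfying (8)}}\min(1,y2^{a-u}).$$
Only $a+O(1)$ integers $u$ satisfy $y/(8d)\le2^u\le y2^a$, and the terms for larger $u$ decrease geometrically. So the inner sum is $O(a)$, the sum over $a$ is $O(\log L)$, and the total is $O(\theta^2nZ/S^2)$.

**Narrow indices.** Fix $u$ and $\ell$, and let $j$ be narrow. Then $s\cap B_j$ lies in a box of volume at most $2^{-\sigma}\rho_j/S$. By Lemma 1,
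$$|s\cap B_j|\le2^{-\sigma}\lambda_j/\varepsilon+1 .$$
By (7), the first term contributes at most $2^{-\sigma}n\rho_j^2/(\varepsilon S^2)$ to the expected gain.

The term $1$ contributes only if $s\subseteq q$ and there are distinct points $p\in s\cap B_j$ and $p'\in s\cap B_{j'}$ for some $j'\in J_u$, possibly equal to $j$. These points satisfy $|p_k-p'_k|\le2\max(w_{j,k},w_{j',k})$ for all $k$. As $j$ is narrow, they also satisfy $|p_k-p'_k|\le2^{-\sigma}w_{j,k}$ for some $k$. By Definition 1, the pair $(j,j')$ can therefore occur only if
$$\frac\varepsilon n\le2^{d-\sigma}\prod_k\max(w_{j,k},w_{j',k}).$$
For such a pair, the right side of (7) equals
$$\frac{\rho_j\rho_{j'}}{S^2\prod_k\max(w_{j,k},w_{j',k})}\le\frac{2^{d-\sigma}n\rho_j\rho_{j'}}{\varepsilon S^2}.$$
Now sum over $j$ and $j'$, and use (5) and $Z\le2^\sigma$. The expected contribution of the narrow indices is
$$O\Big(\frac{2^{-\sigma}n}{S^2}\Big(\sum_j\rho_j\Big)^2\Big)=O(\theta^2nZ/S^2).\qquad∎$$

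### 4.3 The Lower Bound Proof

The sums that answer $q$ lie in $q$ and cover $M$. Each of them with gain $0$ covers at most one marked point. Hence $Q\ge|M|-\sum_sg(s)$, where $s$ ranges over the at most $S$ non-singleton sums. Taking expectations and using (6) and Lemma 6 gives
$$Q\ge(c_1\theta-c_2\theta^2)\,nZ/S .$$
The choice $\theta=\min(1,c_1/(2c_2))$ proves Theorem 2. ∎

## 5 The Upper Bound

The following construction is standard; see [1, Section 1.1], and [5, Appendix C] for a similar decomposition. We include it to show that Theorem 1(i) is tight for all values of $S$ in its range.

**Theorem 3.** *For every set of $n$ points in $\mathbb R^d$ and every $2\le S\le n$, there is a disjoint data structure with storage at most $S$ that answers $2d$-sided queries with $Q=O\big((n/S)\log^{2d-2}S\big)$.*

*Proof.* Let $m=\lceil\log S\rceil$ and $T=\lceil2n(m+1)^{d-1}/S\rceil$. In each of the first $d-1$ dimensions, split the points by rank into $2^m$ slabs of at most $2n/S$ points, and build a complete binary tree on the slabs. A choice of one node from each tree defines a *column*, consisting of the points that lie below all the chosen nodes. Every point is in $(m+1)^{d-1}$ columns.

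Sort each column by the last coordinate and cut it into chunks of $T$ points, leaving fewer than $T$ points over. Build a balanced binary tree on the chunks of each column, and store one sum per node. There are at most $S/2$ chunks in all, so the storage is at most $S$.

A query partially covers at most $2(d-1)$ slabs. We list its $O(n/S)$ points in these slabs as singletons. Its remaining points form a disjoint union of contiguous runs in $O(m^{d-1})$ columns. Each run splits into at most $2T$ singletons and $O(m)$ stored sums. Since $T\ge m$, the total is $O(m^{d-1}T)$. ∎

## 6 Conclusions

For general semigroups and $2\le S\le n$, the optimal query bound is $\Theta\big((n/S)\log^{2d-2}S\big)$. It is $\Theta(\log^{2d-2}n)$ for storage $Cn$, for every constant $C>0$. This answers the second open problem of [1] for all semigroups that force disjointness. We have also improved the best known lower bound for idempotent semigroups.

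Three questions remain open.

1. For $S=fn$ with unbounded $f$, can the factor $f^{-2}$ in Theorem 1(ii) be replaced by $f^{-1}$, as range trees suggest?
2. When $S$ is a small constant times $n$ or less, our proof uses only dominance queries. Are they equally hard for all linear storage? Such a proof would probably have to use the absence of subtraction, since lower bounds of $\omega(\log^2n)$ for linear space in the group model imply new results on matrix rigidity [10].
3. What is the optimal query bound for idempotent semigroups on arbitrary point sets?

## References

1. P. Afshani. A new lower bound for semigroup orthogonal range searching. *SoCG* 2019, 3:1–3:14. arXiv:1903.07967.
2. N. Alon and B. Schieber. Optimal preprocessing for answering on-line product queries. Technical report, 1987. arXiv:2406.06321.
3. S. Arya, T. Malamatos and D. M. Mount. On the importance of idempotence. *STOC* 2006.
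4. S. Arya, D. M. Mount and J. Xia. Tight lower bounds for halfspace range searching. *Discrete Comput. Geom.* 47, 2012.
5. N. Bansal and S. Garg. Algorithmic discrepancy beyond partial coloring. *STOC* 2017. arXiv:1611.01805.
6. J. L. Bentley. Multidimensional divide-and-conquer. *Commun. ACM* 23, 1980.
7. B. Chazelle. Lower bounds for orthogonal range searching: II. The arithmetic model. *J. ACM* 37, 1990.
8. B. Chazelle. A spectral approach to lower bounds with applications to geometric searching. *SIAM J. Comput.* 27, 1998.
9. B. Chazelle and A. Lvov. A trace bound for the hereditary discrepancy. *Discrete Comput. Geom.* 26, 2001.
10. Z. Dvir, A. Golovnev and O. Weinstein. Static data structure lower bounds imply rigidity. *STOC* 2019. arXiv:1811.02725.
11. K. G. Larsen. On range searching in the group model and combinatorial discrepancy. *SIAM J. Comput.* 43, 2014.
12. S. V. Lokam. Spectral methods for matrix rigidity with applications to size–depth trade-offs and communication complexity. *J. Comput. Syst. Sci.* 63, 2001.
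13. J. Matoušek, A. Nikolov and K. Talwar. Factorization norms and hereditary discrepancy. *Int. Math. Res. Not.*, 2020.
14. A. Papageorgiou and G. W. Wasilkowski. On the average complexity of multivariate problems. *J. Complexity* 6, 1990.
15. K. F. Roth. On irregularities of distribution. *Mathematika* 1, 1954.
16. A. C. Yao. Space-time tradeoff for answering range queries. *STOC* 1982.
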